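\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Multilinear Bochner-Riesz means]{A short proof of the pointwise
convergence of multilinear Bochner-Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of He, Li and Zheng on
the almost everywhere convergence of $k$-linear Bochner-Riesz means, in their
full range of indices. Laplace inversion writes the means as one integral of
a product of $k$ heat operators at complex time. This reduces the theorem,
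for all $k$ at once, to a linear estimate which follows from Plancherel's
theorem, the Hardy-Littlewood maximal theorem and Marcinkiewicz interpolation.
\end{abstract}

\maketitle

\section{Introduction}

For $\al\ge0$ and $R>0$, the Bochner-Riesz means of a Schwartz function $f$
on $\rn$ are
$$
B^\al_R(f)(x)=\int_{\rn}\Big(1-\frac{|\xi|^2}{R^2}\Big)_+^\al
\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
$$
A classical problem asks for which $\al$ they converge almost everywhere, as
$R\to\infty$, for every $f\in L^p(\rn)$. Square functions were brought to
this problem by Stein \cite{Stein}. For $p\ge2$, Carbery, Rubio de Francia
and Vega \cite{CRV} proved convergence when
$\al>\max\{n(\frac12-\frac1p)-\frac12,0\}$, by means of $L^2$ estimates with
power weights.

For $k\ge2$ and Schwartz functions $f_1,\dots,f_k$, the $k$-linear means are
$$
B^{k,\al}_R(f_1,\dots,f_k)(x)=\int_{\bbr^{nk}}
\Big(1-\frac{|\xi|^2}{R^2}\Big)_+^\al
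\prod_{\iota=1}^k\wh f_\iota(\xi_\iota)e^{2\pi ix\cdot\xi_\iota}\,d\xi,
$$
where $\xi=(\xi_1,\dots,\xi_k)$. When $k=2$, bounds for fixed $R$ were
obtained by Bernicot, Grafakos, Song and Yan \cite{BGSY} and by Jeong, Lee and
Vargas \cite{JLV}, and maximal bounds in \cite{GHH,JL}. Jotsaroop and
Shrivastava \cite{JS} improved the maximal bounds by decomposing the
multiplier in one of its two variables and applying a reproducing formula in
the other. Shuin \cite{Shuin} carried their method over to larger $k$.

\medskip

This note concerns the following theorem, proved for $n\ge2$ by He, Li and
Zheng \cite[Theorem 1.1]{HLZ}. Write
$$
a(p)=\max\big\{n(\tfrac1p-\tfrac12),\ n(\tfrac12-\tfrac1p)-\tfrac12,\ 0\big\}.
$$

\begin{thm}\label{Main}
Let $n\ge1$, $k\ge2$ and $1<p_1,\dots,p_k<\infty$. If
\begin{equation}\label{range}
\al>\sum_{\iota=1}^k a(p_\iota)+\frac{k-2}2,
\end{equation}
then for all $f_\iota\in L^{p_\iota}(\rn)$ and almost every $x\in\rn$,
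$$
\lim_{R\to\infty}B^{k,\al}_R(f_1,\dots,f_k)(x)=\prod_{\iota=1}^kf_\iota(x).
$$
\end{thm}

We deduce it from a local maximal estimate. Throughout, $Q=[-1,1]^n$.

\begin{thm}\label{Max}
Under the hypotheses of Theorem~\ref{Main},
$$
\Big\|\sup_{R\ge1}\big|B^{k,\al}_R(f_1,\dots,f_k)\big|\Big\|_{L^{1/k}(Q)}
\les\prod_{\iota=1}^k\|f_\iota\|_{L^{p_\iota}(\rn)}.
$$
\end{thm}

As usual, the means of $L^{p_\iota}$ functions are understood by continuous
extension from Schwartz functions. Formula \eqref{factor} below gives this
extension explicitly.

The proof in \cite{HLZ} builds on the decomposition of \cite{JS}. It estimates
the resulting auxiliary maximal operators through further decompositions and
Taylor expansions, quotes the weighted inequality of \cite{CRV}, and proceeds
by induction on $k$ through multilinear square functions. None of these steps
is needed here. We write $(1-|\xi|^2/R^2)^\al_+$ as a superposition of complex
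Gaussians $e^{-\pi z|\xi|^2}$, and a Gaussian is already a product of
functions of $\xi_1,\dots,\xi_k$. Moreover, the same Gaussians serve for all
$R$ in a dyadic interval, so only a lacunary supremum remains. Their kernels
are explicit, which makes the remaining linear estimate easy to prove in full.

\medskip

The closest precedent for this separation of variables is the work of
Honz\'ik and Male\v cek \cite{HM}; related one-dimensional Fourier expansions
occur in \cite{BGSY,JLV}. They expand a radial symbol in a Fourier series in
$|\xi|^2$, and obtain a simple proof that $B^{k,\al}_1$ maps $(L^2)^k$ to
$L^{2/k}$ for $\al>\frac{k-2}2$. Their paper treats a fixed $R$ and
$p_\iota=2$, and announces maximal versions for a sequel.

The linear part also borrows known ideas. Heat kernels at complex time are a
standard tool for spectral multipliers, see for example \cite{CCO}, and Lee,
Rogers and Seeger \cite{LRS} discuss the link between Bochner-Riesz means and
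$L^p_xL^2_t$ bounds for the Schr\"odinger equation. For $p<2$ we interpolate
between an $L^2$ bound and a kernel bound, as in \cite{Stein,HLZ}. For $p>2$
we keep from \cite{CRV} the idea of passing through a weighted $L^2$ norm. The
estimate we use there comes from the one-dimensional Kato smoothing identity of
Kenig, Ponce and Vega \cite{KPV}, after the pseudo-conformal change of time
$\tau\mapsto1/\tau$.

\begin{rmk}
The hypothesis $k\ge2$ is implicit in \cite{HLZ} and cannot be dropped. For
$k=1$, $n\ge2$ and large $p$, condition \eqref{range} would admit orders $\al$
for which the kernel of $B^\al_R$ is not in $L^{p'}$.
\end{rmk}

Section 2 contains two lemmas on the heat semigroup, and Section 3 the linear
estimate. Both theorems are proved in Section 4.

\section{Preliminaries}

Implicit constants may depend on $n$, $k$, $\al$, the exponents and $\ep$, but
never on $T$, $j$, $R$ or the functions. Let $M$ be the Hardy-Littlewood
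maximal operator. We use three textbook facts
\cite[Theorems 2.1.6, 2.1.10 and 1.3.2]{Grafakos}.
\begin{itemize}
\item[(a)] $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$.
\item[(b)] If $|K|\le K_0$, with $K_0$ continuous, radial and decreasing, then
$|K*f|\le\|K_0\|_1Mf$.
\item[(c)] A sublinear operator with weak $(1,1)$ bound $C_1$ and $L^2$ bound
$C_2$ has $L^p$ bound $C_pC_1^{2/p-1}C_2^{2-2/p}$ for $1<p<2$.
\end{itemize}

\subsection{The heat semigroup at complex time}

For $\operatorname{Re}z>0$ let
$$
H_zf=h_z*f,\qquad h_z(y)=z^{-n/2}e^{-\pi|y|^2/z},\qquad
\wh{h_z}(\xi)=e^{-\pi z|\xi|^2}.
$$
If $f\in L^p$, $1\le p\le\infty$, then $H_zf(x)$ is holomorphic in $z$ for
every $x$. For $z=i\tau\ne0$ the same multiplier defines a unitary operator on
$L^2$, which is given on test functions by the same kernel. For $T\ge2$ let
$$
D_T=\{z=s+it:\ \tfrac12\le s\le\tfrac32,\ |t|\le T\}.
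$$
This rectangle has area $2T$, and $|z|\le2T$ on it.

\begin{lm}\label{kernel}
Let $z\in D_T$, $j\in\mathbb Z$ and $\rho\ge0$. If $f(y)=0$ whenever
$|x-y|<2^{-j}T\rho$, then
$$
|H_{4^{-j}z}f(x)|\le C_nT^{n/2}e^{-\rho^2/8}Mf(x).
$$
\end{lm}

\begin{proof}
By scaling we may take $j=0$. For $|y|\ge T\rho$ we have $|y|/|z|\ge\rho/2$.
As $\pi s\ge1$, this gives
$$
|h_z(y)|=|z|^{-n/2}e^{-\pi s|y|^2/|z|^2}
\le e^{-\rho^2/8}\,|z|^{-n/2}e^{-|y|^2/(2|z|^2)}.
$$
The right side has integral $C_ne^{-\rho^2/8}|z|^{n/2}$ over $\rn$. Apply (b).
\end{proof}

\subsection{A local smoothing estimate}

The next lemma is needed only for $p>2$.

\begin{lm}\label{smoothing}
For $g\in L^2(\rn)$, $0\le\sigma\le2$ and $L>0$,
$$
\frac1L\int_{-L}^L\int_Q|H_{\sigma+i\tau}g(x)|^2\,dx\,d\tau
\le C_n\int_{\rn}\frac{|g(y)|^2}{1+|y|}\,dy.
$$
\end{lm}

\begin{proof}
On $L^2((1+|y|)^{-1}dy)$, translation by $v$ has norm at most $(1+|v|)^{1/2}$.
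By Minkowski's inequality, $H_\sigma$ is bounded on this space uniformly in
$0<\sigma\le2$. Since $H_{\sigma+i\tau}=H_{i\tau}H_\sigma$, we may take
$\sigma=0$.

Let $|y|_\infty=\max_l|y_l|$. The cube $2Q$ and the $2n$ sets
$\{\pm y_l=|y|_\infty>2\}$ cover $\rn$, so we may assume that $g$ vanishes
outside one of them. For $2Q$ the estimate holds because $H_{i\tau}$ is
unitary. By symmetry and density in $L^2$, it remains to consider
$g\in C_c^\infty$ supported in $\{y_1=|y|_\infty>2\}$.

Write $y=(y_1,y')$. The operator $H_{i\tau}$ is the product of its
one-dimensional version $H^{(1)}_{i\tau}$, acting in $y_1$, and a unitary
operator acting in $y'$. Fix $|x_1|\le1$. Since $y_1>x_1$ on the support of
$g$, we can substitute $u=(y_1-x_1)^2/2$ to get
$$
H^{(1)}_{i\tau}g(x_1,y')=(i\tau)^{-1/2}\int_0^\infty e^{2\pi iu/\tau}\,
\frac{g(x_1+\sqrt{2u},y')}{\sqrt{2u}}\,du .
$$
Plancherel's theorem in the variable $1/\tau$ gives
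$$
\int_\bbr|H^{(1)}_{i\tau}g(x_1,y')|^2\frac{d\tau}{|\tau|}
=\int_0^\infty\frac{|g(x_1+\sqrt{2u},y')|^2}{2u}\,du
=\int_\bbr\frac{|g(y_1,y')|^2}{y_1-x_1}\,dy_1 .
$$
Integrating in $y'$ and using the unitarity in that variable (there is nothing
to do if $n=1$), we obtain
$$
\int_\bbr\int_{\bbr^{n-1}}|H_{i\tau}g(x_1,x')|^2\,dx'\frac{d\tau}{|\tau|}
=\int_{\rn}\frac{|g(y)|^2}{y_1-x_1}\,dy.
$$
Here $y_1-x_1\ge y_1/2\gtrsim1+|y|$ on the support of $g$, and
$1/|\tau|\ge1/L$ on $[-L,L]$. Integration over $|x_1|\le1$ finishes the proof.
\end{proof}

\section{A linear maximal estimate}

For $T\ge2$ define the sublinear operators
$$
A_{T,j}f(x)=\Big(\frac1T\iint_{D_T}|H_{4^{-j}z}f(x)|^2\,ds\,dt\Big)^{1/2},
\qquad A_Tf=\sup_{j\ge0}A_{T,j}f .
$$

\begin{prop}\label{linear}
For $1<p<\infty$ and $\ep>0$,
$$
\|A_Tf\|_{L^1(Q)}\les T^{a(p)+\ep}\|f\|_{L^p(\rn)}.
$$
\end{prop}

\begin{proof}
(i) Let $p=2$. For $z\in D_T$ and $u\ge0$ we have
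$$
|e^{-uz}-e^{-u}|\le2\min\{Tu,e^{-u/2}\}.
$$
Put $u=\pi4^{-j}|\xi|^2$, square, and sum in $j$. The terms with $u\le1/T$ or
$u\ge1$ contribute $O(1)$. There are $O(\log T)$ other terms, each at most
$4$. By Plancherel's theorem,
$$
\sum_j\|H_{4^{-j}z}f-H_{4^{-j}}f\|_2^2\les(\log T)\|f\|_2^2 .
$$
Since $|H_{4^{-j}}f|\le Mf$ by (b), we also have
$$
(A_Tf)^2\les(Mf)^2+\frac1T\iint_{D_T}\sum_j|H_{4^{-j}z}f-H_{4^{-j}}f|^2\,ds\,dt.
$$
Integrating over $\rn$ gives
\begin{equation}\label{L2}
\|A_Tf\|_2\les(\log T)^{1/2}\|f\|_2 .
\end{equation}

(ii) Let $1<p<2$. Lemma~\ref{kernel} with $\rho=0$ gives
$A_Tf\les T^{n/2}Mf$. By (a), (c) and \eqref{L2},
$$
\|A_Tf\|_p\les T^{n(\frac1p-\frac12)}(\log T)^{1/2}\|f\|_p .
$$

(iii) Let $p>2$. As $\|f\chi_{2Q}\|_2\les\|f\|_p$, the part $f\chi_{2Q}$ is
covered by \eqref{L2}, and we may assume that $f=0$ on $2Q$. Set
$$
r_j=2^{1-j}T^{1+\ep},\qquad g_j=f\chi_{r_jQ}.
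$$
If $x\in Q$ and $(f-g_j)(y)\ne0$, then $|y|_\infty>\max\{2,r_j\}$, and hence
$|x-y|\ge|y|_\infty/2>2^{-j}T^{1+\ep}$. Lemma~\ref{kernel} with $\rho=T^\ep$
therefore gives $A_{T,j}(f-g_j)\les Mf$ on $Q$. Also, $g_j=0$ when $r_j\le2$.
Thus
\begin{equation}\label{split}
A_Tf\les Mf+\sum_{1\le2^j<T^{1+\ep}}A_{T,j}g_j\qquad\text{on }Q.
\end{equation}
Apply Lemma~\ref{smoothing} with $\sigma=4^{-j}s$, $\tau=4^{-j}t$ and
$L=4^{-j}T$, and integrate in $s$. With $\frac1q=1-\frac2p$, H\"older's
inequality then yields
$$
\|A_{T,j}g_j\|_{L^2(Q)}^2\les\int_{r_0Q}\frac{|f(y)|^2}{1+|y|}\,dy
\le\|f\|_p^2\,\Big\|\frac1{1+|y|}\Big\|_{L^q(r_0Q)}.
$$
The last norm is $\les r_0^{\max\{n/q-1,0\}}\log r_0=r_0^{2a(p)}\log r_0$.
The sum in \eqref{split} has $O(\log T)$ terms, so
$$
\|A_Tf\|_{L^2(Q)}\les T^{(1+\ep)a(p)}(\log T)^{3/2}\|f\|_p .
$$

In each case the proposition follows, because $Q$ has finite measure and
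$\ep>0$ is arbitrary.
\end{proof}

\section{Pointwise convergence of multilinear Bochner-Riesz means}

Note that \eqref{range} forces $\al>0$. We have
$$
\int_\bbr v_+^\al e^{-v}e^{-itv}\,dv=\Gamma(\al+1)(1+it)^{-\al-1},
$$
which is integrable in $t$. By Fourier inversion,
$$
v_+^\al=\frac{\Gamma(\al+1)}{2\pi}\int_\bbr
\frac{e^{(1+it)v}}{(1+it)^{\al+1}}\,dt,\qquad v\in\bbr .
$$
Given $R\ge1$, choose $j\ge0$ with $2^j\le R<2^{j+1}$, and put
$\lambda=\pi4^{-j}R^2\in[\pi,4\pi)$. Take
$$
v=\lambda\Big(1-\frac{|\xi|^2}{R^2}\Big)
=\lambda-\pi4^{-j}\big(|\xi_1|^2+\dots+|\xi_k|^2\big).
$$
For Schwartz functions, Fubini's theorem gives
\begin{equation}\label{factor}
\begin{split}
&B^{k,\al}_R(f_1,\dots,f_k)(x)\\
&\qquad=\frac{\Gamma(\al+1)}{2\pi\lambda^\al}\int_\bbr
\frac{e^{\lambda(1+it)}}{(1+it)^{\al+1}}
\prod_{\iota=1}^kH_{4^{-j}(1+it)}f_\iota(x)\,dt .
\end{split}
\end{equation}
For $f_\iota\in L^{p_\iota}$ we define the means by \eqref{factor} wherever the
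integral converges absolutely. The proof of Theorem~\ref{Max} will show that
this is the continuous extension mentioned in the introduction.

In what follows, sums over $T$ run over $T=2,4,8,\dots$.

\begin{prop}\label{pointwise}
Let $\al>0$, $k\ge2$ and $f_\iota\in L^{p_\iota}(\rn)$. Then
\begin{equation}\label{dom}
\sup_{R\ge1}\big|B^{k,\al}_R(f_1,\dots,f_k)(x)\big|
\les\sum_TT^{\frac{k-2}2-\al}\prod_{\iota=1}^kA_Tf_\iota(x),
\end{equation}
and \eqref{factor} converges absolutely for all $R\ge1$ at each $x$ where the
right side is finite.
\end{prop}

\begin{proof}
Fix $x$ and $R$. Let $u_\iota(t)=|H_{4^{-j}(1+it)}f_\iota(x)|$ and
$I_T=[-T/2,T/2]$. By the mean value inequality for holomorphic functions,
$u_\iota(t)^2$ is at most the average of $|H_{4^{-j}z}f_\iota(x)|^2$ over the
disc $|z-(1+it)|<\frac12$. For $t\in I_T$ this disc lies in $D_T$, and a given
$z$ belongs to it only for a set of $t$ of length at most $1$. Hence
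\begin{equation}\label{mean}
\|u_\iota\|_{L^\infty(I_T)}+\|u_\iota\|_{L^2(I_T)}\les T^{1/2}A_Tf_\iota(x).
\end{equation}
Since $\lambda\in[\pi,4\pi)$, the right side of \eqref{factor}, with absolute
values inside the integral, is
$$
\les\sum_TT^{-\al-1}\int_{I_T}u_1\cdots u_k\,dt .
$$
Estimate $u_1,u_2$ in $L^2(I_T)$ and the other factors in $L^\infty(I_T)$, and
apply \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Max}]
By \eqref{range} we can choose $a_\iota>a(p_\iota)$ with
$\sum_\iota a_\iota=\al-\frac{k-2}2$. The right side of \eqref{dom} is then at
most $F_1\cdots F_k$, where
$$
F_\iota=\sum_TT^{-a_\iota}A_Tf_\iota .
$$
Proposition~\ref{linear} gives $\|F_\iota\|_{L^1(Q)}\les\|f_\iota\|_{p_\iota}$,
and the estimate follows from H\"older's inequality.

The same holds on every translate of $Q$. Thus \eqref{factor} converges
absolutely outside a null set independent of $R$. It defines a multilinear map
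on $L^{p_1}\times\dots\times L^{p_k}$ which is continuous into
$L^{1/k}_{\rm loc}$, and is therefore the unique continuous extension of
$B^{k,\al}_R$. Outside the null set, \eqref{factor} is continuous in $R$ on each
interval $[2^j,2^{j+1})$, so suprema and upper limits in $R$ are measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let
$$
\Omega(f_1,\dots,f_k)=\limsup_{R\to\infty}
\big|B^{k,\al}_R(f_1,\dots,f_k)-f_1\cdots f_k\big|.
$$
This is subadditive in each argument. By Theorem~\ref{Max} and H\"older's
inequality,
\begin{equation}\label{osc}
\int_Q\Omega(f_1,\dots,f_k)^{1/k}\,dx
\les\prod_{\iota=1}^k\|f_\iota\|_{p_\iota}^{1/k}.
\end{equation}
For Schwartz functions $\varphi_\iota$, dominated convergence in $\xi$ shows
that $\Omega(\varphi_1,\dots,\varphi_k)=0$. Therefore, almost everywhere,
$$
\Omega(f_1,\dots,f_k)^{1/k}\le\sum_{\iota=1}^k
\Omega(\varphi_1,\dots,\varphi_{\iota-1},f_\iota-\varphi_\iota,
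f_{\iota+1},\dots,f_k)^{1/k}.
$$
Integrate over $Q$, apply \eqref{osc} to each term, and let
$\varphi_\iota\to f_\iota$ in $L^{p_\iota}$. We find that
$\Omega(f_1,\dots,f_k)=0$ almost everywhere on $Q$, and by translation almost
everywhere on $\rn$.
\end{proof}

The proof is now complete. We end with two by-products.

\begin{rmk}
The range \eqref{range} can be enlarged when $k\ge3$ and some $p_\iota<2$. In
the proof of Proposition~\ref{pointwise}, the functions $f_3,\dots,f_k$ enter
only through
$$
A_T'f=T^{-1/2}\sup_{j\ge0}\sup_{t\in I_T}|H_{4^{-j}(1+it)}f|.
$$
We have $A_T'f\les A_Tf$ by \eqref{mean}, and $A_T'f\les T^{(n-1)/2}Mf$ by
Lemma~\ref{kernel}. So (c) and \eqref{L2} give
$\|A_T'f\|_p\les T^{(n-1)(1/p-1/2)+\ep}\|f\|_p$ for $1<p<2$. Both theorems thus
remain true with $a(p_\iota)$ replaced by $(n-1)(\frac1{p_\iota}-\frac12)$ for
each $\iota\ge3$ with $p_\iota<2$. The functions may be listed in any order.
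\end{rmk}

\begin{rmk}
We did not need the weighted multilinear estimate \cite[Theorem 1.2]{HLZ}, but
Proposition~\ref{pointwise} also reduces it directly to linear estimates. Let
$f$ be a Schwartz function, $\de>-\frac12$, and
$$
\tilde G^\de(f)=\sup_{R>0}\Big(\frac1R\int_0^R|B^\de_r(f)|^2\,dr\Big)^{1/2}.
$$
Comparing multipliers, we see that
$$
\Gamma(\de+1)z^{-\de-1}H_{4^{-j}z}f
=\int_0^\infty e^{-zv}v^\de B^\de_{2^j\sqrt{v/\pi}}(f)\,dv .
$$
Plancherel's theorem in $t$, the substitution $v=\pi r^2$ and a dyadic
splitting in $r$ give, for all $j\in\mathbb Z$,
$$
(A_{T,j}f)^2\les T^{2\de+1}\int_0^\infty e^{-\pi r^2}r^{4\de+1}
|B^\de_{2^jr}(f)|^2\,dr\les T^{2\de+1}\tilde G^\de(f)^2 .
$$
The proof of Proposition~\ref{pointwise} covers all $R>0$ if $j$ ranges over
$\mathbb Z$. Hence, for Schwartz functions,
$$
\sup_{R>0}\big|B^{k,\al}_R(f_1,\dots,f_k)\big|
\les\prod_{\iota=1}^k\tilde G^{\de_\iota}(f_\iota)
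$$
whenever $\de_\iota>-\frac12$ and $\al>\sum_\iota\de_\iota+k-1$. H\"older's
inequality and the linear square function bounds collected in
\cite[Section 2.1]{HLZ} now yield \cite[Theorem 1.2]{HLZ}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BGSY} F. Bernicot, L. Grafakos, L. Song and L. Yan,
\emph{The bilinear Bochner-Riesz problem},
J. Anal. Math. \textbf{127} (2015), 179--217.

\bibitem{CRV} A. Carbery, J. L. Rubio de Francia and L. Vega,
\emph{Almost everywhere summability of Fourier integrals},
J. London Math. Soc. (2) \textbf{38} (1988), 513--524.

\bibitem{CCO} G. Carron, T. Coulhon and E.-M. Ouhabaz,
\emph{Gaussian estimates and $L^p$-boundedness of Riesz means},
J. Evol. Equ. \textbf{2} (2002), 299--317.

\bibitem{Grafakos} L. Grafakos,
\emph{Classical Fourier Analysis}, third edition,
Graduate Texts in Mathematics 249, Springer, 2014.

\bibitem{GHH} L. Grafakos, D. He and P. Honz\'ik,
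\emph{Maximal operators associated with bilinear multipliers of limited decay},
J. Anal. Math. \textbf{143} (2021), 231--251.

\bibitem{HLZ} D. He, K. Li and J. Zheng,
\emph{On pointwise convergence of multilinear Bochner-Riesz means},
arXiv:2412.00296.

\bibitem{HM} P. Honz\'ik and M. Male\v cek,
\emph{Boundedness of bilinear radial Fourier multipliers},
arXiv:2601.09412.

\bibitem{JL} E. Jeong and S. Lee,
\emph{Maximal estimates for the bilinear spherical averages and the bilinear
Bochner-Riesz operators}, J. Funct. Anal. \textbf{279} (2020), 108629.

\bibitem{JLV} E. Jeong, S. Lee and A. Vargas,
\emph{Improved bound for the bilinear Bochner-Riesz operator},
Math. Ann. \textbf{372} (2018), 581--609.

\bibitem{JS} K. Jotsaroop and S. Shrivastava,
\emph{Maximal estimates for bilinear Bochner-Riesz means},
Adv. Math. \textbf{395} (2022), 108100.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
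\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{LRS} S. Lee, K. M. Rogers and A. Seeger,
\emph{On space-time estimates for the Schr\"odinger operator},
J. Math. Pures Appl. \textbf{99} (2013), 62--85.

\bibitem{Shuin} K. Shuin,
\emph{$L^p$ estimates for multilinear maximal Bochner-Riesz means and square
function}, arXiv:2408.17069.

\bibitem{Stein} E. M. Stein,
\emph{Localization and summability of multiple Fourier series},
Acta Math. \textbf{100} (1958), 93--147.

\end{thebibliography}

\end{document}
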